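\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*), ref=(\alph*), itemsep=0em}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\pibar}{\overline{\pi}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
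\newcommand{\spann}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title[Patterns of diverging components]{Every pattern of diverging components\\ occurs with positive probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a real tensor has no best approximation of rank $r$, some terms of its near-optimal approximations diverge and cancel in groups. We prove that the group sizes are unconstrained, even for random input. For every partition $\lambda\neq(1,\ldots,1)$ of $r$ there is a nonempty open set of tensors for which all minimising sequences split into groups of sizes $\lambda_1,\ldots,\lambda_\ell$. On this set, coming within $\delta$ of the optimum requires terms of norm $\delta^{-(\lambda_j-1)/2}$, up to a constant, and this is sharp.

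The result holds in every order $d\geq 3$ when $n_2,n_3\geq3$ and $r\leq\min(n_1,(n_2-1)(n_3-1))$. For $n\times\cdots\times n$ tensors and patterns with $o(n)$ diverging terms, it holds for $r$ up to asymptotically the generic rank. The main geometric ingredient is the smoothness of secant varieties of Segre varieties at general points of their curvilinear strata.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 3$ and equip $V_\RR=\RR^{n_1}\otimes\cdots\otimes\RR^{n_d}$ with the norm of any inner product. The rank $r$ approximation problem for $T\in V_\RR$ concerns the number
\begin{equation}\label{eq:inf}
    e_r(T)=\inf\left\{\|T-t_1-\cdots-t_r\|\ \middle|\ t_1,\ldots,t_r\in V_\RR\text{ of rank at most one}\right\}.
\end{equation}
A \emph{minimising sequence} is a sequence of tuples $(t_1,\ldots,t_r)$ along which the error tends to $e_r(T)$. The infimum need not be attained, and then every minimising sequence is unbounded~\cite{KHL,KDS,dSL}. In practice one sees the terms form groups. Within a group they grow and become nearly proportional, while their sum converges. These are the \emph{diverging components} of the CP decomposition.

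Over $\CC$, the infimum is attained for almost every tensor~\cite{QML}. Over $\RR$ it is not: de Silva and Lim~\cite[Theorem~8.4]{dSL} found an open set of counterexamples for $d=3$ and $r=2$, and Stegeman~\cite{Ste06} analysed the phenomenon for tensors with two slices. He later obtained normal forms for the limits of groups of two, three and four terms, and compared them to Jordan blocks~\cite{Ste12,Ste13}.

This leaves a basic question: \emph{which group sizes occur with positive probability?} A large group corresponds to a limit of high codimension, so one might hope that it can be ignored for random data. As far as we know, the evidence on larger groups has so far been numerical. The question matters because the size of a group governs how fast its terms blow up. In this article we show that no pattern can be ignored.

\subsection{Main results}

Let $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ be a partition of $r$. Fix a decomposition $\{1,\ldots,r\}=I_1\sqcup\cdots\sqcup I_\ell$ with $|I_j|=\lambda_j$.

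\begin{definition}\label{def:pattern}
A tensor $T\in V_\RR$ has \emph{divergence pattern} $\lambda$ if there are tensors $p_1,\ldots,p_\ell$ and pairwise nonproportional rank one tensors $u_1,\ldots,u_\ell$ such that every minimising sequence, after reordering each of its tuples, has the following properties:
\begin{enumerate}
    \item\label{it:sum} $\sum_{i\in I_j}t_i\to p_j$ for every $j$,
    \item\label{it:minimal} $\|\sum_{i\in I}t_i\|\to\infty$ whenever $I$ is not a union of some of the sets $I_j$,
    \item\label{it:direction} $[t_i]\to[u_j]$ in $\PP V_\RR$ for every $i\in I_j$.
\end{enumerate}
\end{definition}

By~\ref{it:minimal}, the groups cannot be split further, and every term in a group of size at least two diverges. We assume throughout that $\lambda\neq(1,\ldots,1)$, so such a tensor has no best rank $r$ approximation. We write
\[
    s=\sum_{\lambda_j\geq 2}\lambda_j,\qquad c=r-\ell=\sum_j(\lambda_j-1).
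\]
Thus $s$ is the number of diverging terms, and $1\leq c\leq s-1$.

\begin{theorem}[All patterns occur]\label{thm:patterns}
Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}, ref=\textup{(\Alph*)}]
    \item\label{it:A} We have $n_2,n_3\geq 3$ and $r\leq\min\big(n_1,(n_2-1)(n_3-1)\big)$.
    \item\label{it:B} We have $n_i>2s$ for all $i$, and $r-s\leq N/\mu-\mu$, where
    \[
        N=\prod_{i=1}^d(n_i-2s),\qquad \mu=1+\sum_{i=1}^d(n_i-2s-1).
    \]
\end{enumerate}
Then there is a nonempty open set $\cU\subseteq V_\RR$ all of whose elements have divergence pattern $\lambda$.
\end{theorem}

Case~\ref{it:A} puts no restriction on $\lambda$. In particular, all $r$ terms may diverge as a single group. For $d=3$ and $r\leq n_1$, the bound $(n_2-1)(n_3-1)$ is the threshold up to which a general tensor of rank $r$ has a unique decomposition, see~\cite{BCO}.

Case~\ref{it:B} reaches ranks far above all the dimensions. For $n\times n\times n$ tensors it applies when $n>2s$ and
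\[
    r\leq \tfrac13(n-2s)^2-3n,
\]
while the generic rank is asymptotic to $n^2/3$.

On the same open set we determine the cost of accuracy.

\begin{theorem}[Rate of divergence]\label{thm:rate}
The set $\cU$ in Theorem~\ref{thm:patterns} can be chosen together with constants $C,\delta_0>0$ such that the following hold for all $T\in\cU$ and $0<\delta<\delta_0$.
\begin{enumerate}
    \item\label{it:lower} Every tuple with $\|T-\sum t_i\|\leq e_r(T)+\delta$ can be ordered so that
    \[
        \|t_i\|\geq C^{-1}\delta^{-(\lambda_j-1)/2}\quad\text{for all $j$ and all $i\in I_j$.}
    \]
    \item\label{it:upper} Some tuple with $\|T-\sum t_i\|\leq e_r(T)+\delta$ satisfies $\|t_i\|\leq C\delta^{-(\lambda_j-1)/2}$ for all $j$ and all $i\in I_j$.
\end{enumerate}
\end{theorem}

\begin{example}
Take $n\times n\times n$ tensors with $n\geq3$, and let $r=n$ and $\lambda=(n)$. A standard remedy for divergence is to require $\|t_i\|\leq M$ in~\eqref{eq:inf}. On an open set of tensors, this raises the optimal error by a quantity of exact order $M^{-2/(n-1)}$ as $M\to\infty$. So no power law with an exponent independent of the rank holds almost everywhere.
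\end{example}

\subsection{Secant varieties at curvilinear points}

The model for a group of $k$ terms is a divided difference. If $x(t)$ is a curve of rank one tensors and $f=\prod_{i=1}^k(t-\theta_i)$, then $\sum_i x(\theta_i)/f'(\theta_i)$ tends to a Taylor coefficient of $x$ as the roots collide. For the terms to be real, $f$ must have real roots. Such polynomials form a set with a sharp corner along the polynomials $(t-a)^k$, and a sharp corner attracts nearest points from an open set. A similar mechanism makes multiple eigenvalues persist in the optimisation problems of Burke, Lewis and Overton~\cite{BLO}.

The difficulty is to show that these are the \emph{only} decompositions near the limit. Another sheet of the set of rank $r$ tensors could pass through the limit and hide the corner. Uniqueness for general tensors of rank $r$ does not exclude this, as the limits form a locus of codimension $c$. Let $\sigma_r$ be the closure of the set of complex tensors of rank at most $r$.

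\begin{theorem}[Theorem~\ref{thm:rigid}]\label{thm:introSmooth}
Assume~\ref{it:A} or~\ref{it:B}. Then $\sigma_r$ is smooth at a general tensor $p$ of its curvilinear stratum of type $\lambda$, and all decompositions of length $r$ of tensors near $p$ come from the model above.
\end{theorem}

For $\lambda=(2,1,\ldots,1)$ and many formats, Ballico~\cite{Bal} showed that such a tensor has rank greater than $r$. We need to control the limits of decompositions as well.

To do so, we record along with a tensor an $r$-dimensional space $E$ containing its first flattening. This is the first step in the construction of the concise secant varieties of Jagie{\l}{\l}a and Jelisiejew~\cite{JJ}, and it yields a proper family. The task is to show that $p$ determines $E$. This is immediate when $r\leq n_1$. For larger $r$ we use that the limiting tangent space of any sheet contains the tangent space of the stratum. This reduces uniqueness to a nondefectivity statement in the format with $n_1$ lowered by $c+1$, see Proposition~\ref{prop:criterion}.

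\subsection{Open problems}

Three points are not settled here. First, for $n\times n\times n$ tensors and $r>n$, we treat only patterns with fewer than $n/2$ diverging terms. Second, we give no estimate for the probability of a pattern. Third, Stegeman and De Lathauwer~\cite{SDL} ask whether the terms in a group are almost always asymptotically proportional. This holds on our open sets, but we do not exclude other open sets on which it fails.

\section{Curvilinear schemes on Segre varieties}\label{sec:curvilinear}

In this section and the next we work over $\CC$. Put $V_i=\CC^{n_i}$, $V'=V_2\otimes\cdots\otimes V_d$ and $V=V_1\otimes V'$. Let $X\subseteq\PP V'$ be the Segre variety of the \emph{last} $d-1$ factors, and let $m=\dim X$. For a finite subscheme $\Gamma\subseteq X$, we denote its linear span by $\spann{\Gamma}\subseteq V'$.

Let $\cH$ be the closure of the locus of reduced schemes in the Hilbert scheme of $r$ points on $X$. Let $\cH^\circ\subseteq\cH$ be the open set of curvilinear schemes $\Gamma$ with $\dim\spann{\Gamma}=r$. A scheme has \emph{type} $\lambda$ if it is isomorphic to $\Spec\cA$ for
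\[
    \cA=\prod_{j=1}^{\ell}\CC[t]/(t^{\lambda_j}).
\]
Line bundles on $\Spec\cA$ are trivial, so every embedding $\Spec\cA\hookrightarrow X$ is given by linear maps $\alpha_i\colon V_i^\vee\to\cA$ for $i=2,\ldots,d$. Hence the subschemes of type $\lambda$ form an irreducible family. Those given by real maps $\alpha_i$ are Zariski dense in it.

\begin{definition}
A scheme $Z\in\cH^\circ$ is \emph{linearly closed} if $\PP\spann{Z}\cap X=Z$ as schemes.
\end{definition}

This is an open condition on $\cH^\circ$, by semicontinuity of the dimension and of the length of the intersection.

\subsection{Linear sections}

We first show that general curvilinear schemes are linearly closed. For $\varphi\in\cA^\vee$, let $\varrho(\varphi)$ be the rank of the bilinear form $(x,y)\mapsto\varphi(xy)$. Given elements $\alpha_0,\ldots,\alpha_{a-1}$ and $\beta_0,\ldots,\beta_{b-1}$ of $\cA$, let $M(\varphi)$ be the $a\times b$ matrix with entries $\varphi(\alpha_i\beta_j)$.

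\begin{lemma}\label{lem:count}
Let $\cA$ be any finite product of algebras $\CC[t]/(t^k)$, and let the elements $\alpha_i,\beta_j$ be general.
\begin{enumerate}
    \item\label{it:span} If $\dim\cA\leq ab$, then the products $\alpha_i\beta_j$ span $\cA$.
    \item\label{it:rankTwo} If $a,b\geq3$ and $\dim\cA\leq(a-1)(b-1)$, then $\varrho(\varphi)\geq2$ implies $\rk M(\varphi)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of the form $\varphi(xy)$ is an ideal of codimension $\varrho=\varrho(\varphi)$ on which $\varphi$ vanishes. The algebra $\cA$ has finitely many ideals, so the classes $[\varphi]$ with a given value of $\varrho$ form a set of dimension at most $\varrho-1$. It is therefore enough to show that, for fixed $\varphi$, the bad tuples $(\alpha,\beta)$ have codimension at least $\varrho$.

Let $k$ be the dimension of the span of the $\alpha_i$ modulo the ideal above. This is a condition of codimension $(a-k)(\varrho-k)$. For such $\alpha$, the rank of $M(\varphi)$ is that of a $k\times b$ matrix which depends linearly and surjectively on $\beta$.

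For~\ref{it:span}, the condition $M(\varphi)=0$ has codimension $(a-k)(\varrho-k)+kb$. This is $ab\geq\varrho$ if $k=a$, and at least $(\varrho-k)+k$ if $k<a$.

For~\ref{it:rankTwo}, the case $k=0$ has codimension $a\varrho$. For $k\geq1$, the condition $\rk M(\varphi)\leq1$ has codimension $(a-k)(\varrho-k)+(k-1)(b-1)$. If $k=1$, this is at least $2(\varrho-1)\geq\varrho$. If $1<k<a$, it is at least $(\varrho-k)+2(k-1)\geq\varrho$. If $k=a$, it equals $(a-1)(b-1)\geq\varrho$.
\end{proof}

\begin{proposition}\label{prop:closed}
If $n_2,n_3\geq3$ and $r\leq(n_2-1)(n_3-1)$, then a general subscheme $Z\subseteq X$ of type $\lambda$ lies in $\cH^\circ$ and is linearly closed.
\end{proposition}

\begin{proof}
It suffices to find one such scheme. Take $a=n_2$ and $b=n_3$. The conclusions of Lemma~\ref{lem:count} are unchanged when all $\alpha_i$, or all $\beta_j$, are multiplied by a unit. So they hold for $\alpha_0=\beta_0=1$ and general remaining elements. These elements define maps from $\Spec\cA$ to $\PP V_2$ and $\PP V_3$. On any further factors take the constant map to the first coordinate point.

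By Lemma~\ref{lem:count}\ref{it:span}, the map $\varphi\mapsto M(\varphi)$ is injective. We obtain a subscheme $Z\in\cH^\circ$ and an identification $\spann{Z}=\cA^\vee$. The intersection $W=\PP\spann{Z}\cap X$ is defined by the $2\times2$ minors of $M(\varphi)$. The functionals with $\varrho(\varphi)=1$ are the multiples of characters of $\cA$. By Lemma~\ref{lem:count}\ref{it:rankTwo}, the schemes $Z\subseteq W$ thus have the same support, which lies in the chart $\varphi(1)=1$.

In this chart the ideal $J$ of $Z$ is generated by the functions
\[
    \kappa(x,y)=\varphi(xy)-\varphi(x)\varphi(y),\qquad x,y\in\cA,
\]
and the ideal of $W$ contains all $\kappa(\alpha_i,\beta_j)$. Fix a character $\chi$ with kernel $\mm\subseteq\cA$, and let $\nn$ be the ideal of the point $\varphi=\chi$ in the chart. The function $\kappa(x,y)$ vanishes if $x$ or $y$ is a constant, so $J$ is generated by the $\kappa(x,y)$ with $x,y\in\mm$. For such $x,y$ and any $z\in\cA$ we have
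\[
    \kappa(xz,y)-\kappa(x,zy)=\varphi(x)\kappa(z,y)-\kappa(x,z)\varphi(y)\in\nn J.
\]
Hence $\kappa$ induces a surjection $\mm\otimes_{\cA}\mm\to J/\nn J$.

The ideal $\mm$ is principal, so it is isomorphic to $\cA^-=\cA/\Ann(\mm)$. This is an algebra of the same kind, of dimension $r-1$, and the map $\mm\times\mm\to\mm\otimes_\cA\mm$ becomes its multiplication. The elements $\alpha_i-\chi(\alpha_i)$ and $\beta_j-\chi(\beta_j)$ with $i,j\geq1$ are general in $\mm$. By Lemma~\ref{lem:count}\ref{it:span} for $\cA^-$, their products span $\mm\otimes_\cA\mm$. So the $\kappa(\alpha_i,\beta_j)$ span $J/\nn J$, and $W=Z$ near $\chi$ by Nakayama's lemma.
\end{proof}

\subsection{The local model}\label{ssec:model}

Consider the vector bundle
\[
    \cM=\left\{(\Gamma,q)\ \middle|\ \Gamma\in\cH^\circ,\ q\in V_1\otimes\spann{\Gamma}\right\}
\]
and the map $\pi\colon\cM\to V$ given by $\pi(\Gamma,q)=q$. The variety $\cM$ is smooth and irreducible of dimension $D=r(m+n_1)$. Let $S_\lambda\subseteq\cM$ be the irreducible locus where $\Gamma$ has type $\lambda$. Its image under $\pi$ is the \emph{curvilinear stratum} of type $\lambda$.

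We describe coordinates near a point $(Z,p)\in S_\lambda$. Around the support of the component $Z_j$, take a standard affine chart of $X$. Choose affine coordinates $(t,y)\in\CC\times\CC^{m-1}$ on it such that $t$ generates the maximal ideal of $Z_j$. Let $x_j(t,y)\in V'$ be the polynomial lift of the chart. The schemes near $Z_j$ are given uniquely by equations
\[
    f_j(t)=0,\qquad y=g_j(t),
\]
where $f_j$ is monic of degree $\lambda_j$ and $\deg g_j<\lambda_j$. The residue pairing on $\CC[t]/(f_j)$ is perfect. Hence every $q\in V_1\otimes\spann{\Gamma}$ can be written uniquely as
\begin{equation}\label{eq:residue}
    q=\sum_{j=1}^\ell\ \sum_{f_j(\theta)=0}\Res_{t=\theta}\frac{h_j(t)\otimes x_j(t,g_j(t))}{f_j(t)}\,dt,
\end{equation}
where $h_j\in V_1[t]$ has degree less than $\lambda_j$. The coefficients of the $f_j,g_j,h_j$ are local coordinates on $\cM$. If all roots are simple, then~\eqref{eq:residue} is a sum of the $r$ terms
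\begin{equation}\label{eq:terms}
    \frac{h_j(\theta)\otimes x_j(\theta,g_j(\theta))}{f_j'(\theta)},\qquad f_j(\theta)=0.
\end{equation}

Let $a_j$ be the mean of the roots of $f_j$. For $\lambda_j\geq2$ write
\begin{equation}\label{eq:centred}
    f_j=(t-a_j)^{\lambda_j}-\tau_j(t-a_j)^{\lambda_j-2}+\sum_{i=3}^{\lambda_j}b_{j,i}(t-a_j)^{\lambda_j-i}.
\end{equation}
We split the coordinates into $z=(a_j,g_j,h_j)_j$ and $w=(\tau_j,b_{j,i})_{j,i}\in\CC^c$. Locally $S_\lambda$ is given by $w=0$, so it is smooth of codimension $c$. At a general point of $S_\lambda$ we have $h_j(a_j)\neq0$ for all $j$.

\section{Uniqueness of limits of decompositions}\label{sec:unique}

\subsection{A proper family}

Let $Y$ be the closure of $\{(\Gamma,\spann{\Gamma})\mid\Gamma\in\cH^\circ\}$ in $\cH\times\Gr(r,V')$. Every $(\Gamma,E)\in Y$ satisfies the closed condition $\spann{\Gamma}\subseteq E$. The projection $Y\to\cH$ is surjective, and it is an isomorphism over $\cH^\circ$. Put
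\[
    \Mbar=\left\{(\Gamma,E,q)\ \middle|\ (\Gamma,E)\in Y,\ q\in V_1\otimes E\right\}.
\]
This variety contains $\cM$ as a dense open set. The map $\pi$ extends to a proper map $\pibar\colon\Mbar\to V$ with image $\sigma_r$.

\begin{definition}
A point $(Z,p)\in\cM$ is \emph{rigid} if it is the only point of $\pibar^{-1}(p)$ and the differential of $\pi$ at this point is injective.
\end{definition}

\begin{lemma}\label{lem:continuity}
Let $(Z,p)$ be rigid. Then $\sigma_r$ is smooth at $p$. For every Euclidean neighbourhood $\Omega$ of $(Z,p)$ in $\cM$, there is a neighbourhood $O$ of $p$ in $V$ with the following property: if $\Gamma\subseteq X$ consists of $r$ distinct points and $q\in O\cap(V_1\otimes\spann{\Gamma})$, then $(\Gamma,q)\in\Omega$.
\end{lemma}

\begin{proof}
By properness, $\pibar^{-1}(O)\subseteq\Omega$ for small $O$. Since $\pi$ is an embedding near $(Z,p)$, the image of $\pibar$ is smooth at $p$. Given $\Gamma$ and $q$, choose $E$ with $(\Gamma,E)\in Y$. Then $(\Gamma,E,q)$ lies in $\pibar^{-1}(O)$.
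\end{proof}

\subsection{Two criteria for rigidity}

The first criterion applies when the flattening of $p$ sees all of $\spann{Z}$.

\begin{proposition}\label{prop:concise}
If $Z$ is linearly closed and the flattening $p\colon V_1^\vee\to\spann{Z}$ is surjective, then $(Z,p)$ is rigid.
\end{proposition}

\begin{proof}
Let $(\Gamma,E,p)\in\Mbar$. Then $E$ contains the image of the flattening, so $E=\spann{Z}$. Thus $\Gamma\subseteq\PP E\cap X=Z$, and $\Gamma=Z$ because the lengths agree.

A vector in the kernel of $d\pi$ is given by a deformation $\widetilde{Z}$ of $Z$ over $R=\CC[\varepsilon]/(\varepsilon^2)$ with $p\in V_1\otimes\spann{\widetilde{Z}}$. The free $R$-module $\spann{\widetilde{Z}}$ has rank $r$ and contains $\spann{Z}\otimes R$, so the two are equal. Hence $\widetilde{Z}\subseteq Z\times\Spec R$. Both schemes have length $2r$, so the deformation is trivial.
\end{proof}

The second criterion works for $r>n_1$. In exchange, it concerns only general points of the stratum.

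\begin{proposition}\label{prop:criterion}
Suppose that a general scheme of type $\lambda$ is linearly closed. Let $U\subseteq V_1$ be a subspace of dimension $c+1$. Define $\pi'\colon\cM'\to(V_1/U)\otimes V'$ and $S'_\lambda\subseteq\cM'$ as in \S\ref{ssec:model}, with $V_1/U$ in place of $V_1$. If $d\pi'$ is injective at some point of $S_\lambda'$, then a general point of $S_\lambda$ is rigid.
\end{proposition}

\begin{proof}
The projection $S_\lambda\to S'_\lambda$ is surjective. So there is a dense open set $S^\circ\subseteq S_\lambda$ of points $b=(Z,p)$ such that $Z$ is linearly closed and $d\pi'$ is injective at the image of $b$. For $b\in S^\circ$, let $\xi\in T_b\cM$ satisfy $d\pi(\xi)\in U\otimes V'$. Then $\xi$ maps to zero in the tangent space of $\cM'$, so it is a vertical vector in $U\otimes\spann{Z}$. It follows that $d\pi_b$ is injective, and that its image $L_b$ satisfies
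\begin{equation}\label{eq:slice}
    L_b\cap(U\otimes V')=U\otimes\spann{Z}.
\end{equation}
The subspace $K_b=d\pi(T_bS_\lambda)$ of $L_b$ has dimension $D-c$.

Next we attach limiting tangent spaces to the points of $\Mbar$. Let $G$ be a resolution of singularities of the closure of the graph of the rational map $\Mbar\dashrightarrow\Gr(D,V)$ given by $b\mapsto\im d\pi_b$. The map $G\to\Mbar$ is proper and surjective. Let $\rho\colon G\to V$ be its composition with $\pibar$. Every $g\in G$ determines spaces $E_g\in\Gr(r,V')$ and $L_g\in\Gr(D,V)$. The inclusions
\begin{equation}\label{eq:limits}
    \im d\rho_g\subseteq L_g,\qquad V_1\otimes E_g\subseteq L_g
\end{equation}
hold on a dense open subset of $G$, hence everywhere.

We claim that for general $b\in S^\circ$ we have
\begin{equation}\label{eq:whitney}
    K_b\subseteq L_g\quad\text{for every $g\in G$ with }\rho(g)=\pi(b).
\end{equation}
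Let $W$ be an irreducible component of $S^\circ\times_V G$ that dominates $S^\circ$, with its reduced structure. By generic smoothness, at a general point $(b,g)\in W$ every tangent vector of $S^\circ$ lifts to $W$. Thus $K_b\subseteq\im d\rho_g\subseteq L_g$. The inclusion $K_b\subseteq L_g$ is a closed condition, so it holds on all of $W$. A general $b$ avoids the images of the remaining components. This proves~\eqref{eq:whitney}.

Now take such a point $b=(Z,p)$ and any $(\Gamma,E,p)\in\Mbar$. Lift the latter to $g\in G$, so that $E_g=E$. Let $M\in E$ be nonzero. By~\eqref{eq:limits} and~\eqref{eq:whitney}, the $D$-dimensional space $L_g$ contains both $U\otimes M$ and $K_b$. Their dimensions are $c+1$ and $D-c$, so $u\otimes M\in K_b\subseteq L_b$ for some nonzero $u\in U$. By~\eqref{eq:slice} we get $M\in\spann{Z}$. Therefore $E=\spann{Z}$, and $\Gamma=Z$ since $Z$ is linearly closed.
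\end{proof}

\subsection{Verifying the criteria}

We use two known facts about general points.
\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
    \item\label{it:BC} Let the affine cone over a Segre variety have dimension $\mu$ and span a space of dimension $N$. If $k\leq N/\mu-\mu$, then its tangent spaces at $k$ general points are linearly independent. This is a special case of the theorem of Blomenhofer and Casarotti~\cite[Theorem~1.1]{BC}, combined with Terracini's lemma.
    \item\label{it:GP} Let $X'$ be an irreducible nondegenerate projective variety of codimension at least $k$. The span of $k$ general points of $X'$ meets $X'$ exactly in these points, as a scheme. This follows from the general position theorem~\cite[Chapter~III, \S1]{ACGH}: a general linear section of complementary dimension is reduced, and its points are in linearly general position.
\end{enumerate}

\begin{theorem}\label{thm:rigid}
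Under either of the assumptions~\ref{it:A} and~\ref{it:B}, a general point of $S_\lambda$ is rigid.
\end{theorem}

\begin{proof}
In case~\ref{it:A}, combine Propositions~\ref{prop:closed} and~\ref{prop:concise}.

In case~\ref{it:B}, we construct one point that satisfies both hypotheses of Proposition~\ref{prop:criterion}. Fix any $U\subseteq V_1$ of dimension $c+1$. Put $W_1=V_1/U$ and $W_i=V_i$ for $i\geq2$. Choose splittings $W_i=A_i\oplus B_i$ with $\dim B_i=n_i-2s$. Then $\dim A_1=2s-c-1\geq s$, and $\dim A_i=2s\geq4$ for $i\geq2$. Let $A'$ and $B'$ be the tensor products of the $A_i$ and of the $B_i$ over $i\geq2$. Let $X_A\subseteq\PP A'$ and $X_B\subseteq\PP B'$ be the corresponding Segre varieties.

Let $Z_A\subseteq X_A$ be a general scheme of length $s$ whose type consists of the parts $\lambda_j\geq2$, and let $p_A\in A_1\otimes\spann{Z_A}$ be general. Let $Z_B\subseteq X_B$ consist of $k=r-s$ general points, and let $p_B\in B_1\otimes\spann{Z_B}$ be general. Put $Z=Z_A\sqcup Z_B$ and $p=p_A+p_B$.

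\emph{The scheme $Z$ is linearly closed.} On $\PP(A'\oplus B')$, the product of any coordinate of $A'$ with any coordinate of $B'$ is a $2\times2$ minor of a flattening. Therefore $X\cap\PP(A'\oplus B')=X_A\sqcup X_B$ as schemes, and we may treat the two parts separately. The scheme $Z_A$ is linearly closed by Proposition~\ref{prop:closed}. For $Z_B$ we use~\ref{it:GP}, which applies because $\mu\geq\dim B_1$ gives
\[
    k\leq N/\mu-\mu\leq\dim B'-1-\dim X_B.
\]

\emph{The differential of $\pi'$ is injective at $(Z,p)$.} Near this point, $\cM'$ is the product of the analogous spaces for the lengths $s$ and $k$, and $\pi'=\pi_A+\pi_B$. The map $d\pi_A$ is injective by Proposition~\ref{prop:concise}.

Write $p_B=q_1+\cdots+q_k$, where the $q_j$ are general rank one tensors in $B_1\otimes B'$. Let $q_j^{(i)}$ be the product of the factors of $q_j$ other than the $i$-th one. The image of $d\pi_B$ is the sum of the tangent spaces at the $q_j$ to the cone of rank one tensors, so
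\[
    \im d\pi_B=L_B\oplus\bigoplus_{i=1}^d A_i\otimes\spann{q_1^{(i)},\ldots,q_k^{(i)}},
\]
where $L_B$ is the corresponding sum taken inside $B_1\otimes B'$. By~\ref{it:BC} the latter sum is direct. This forces $q_1^{(i)},\ldots,q_k^{(i)}$ to be independent, since a relation among them, tensored with a nonzero vector of $B_i$, would be a relation among the tangent spaces. Hence $\im d\pi_B$ has dimension $k(\mu+\sum_i\dim A_i)$, which is the dimension of the source.

Finally, $\im d\pi_B$ lies in the span of the basis tensors with at least $d-1$ factors in the spaces $B_i$. Likewise, $\im d\pi_A$ lies in the span of those with at least $d-1$ factors in the spaces $A_i$. Indeed, this is clear at the pairs $(\Gamma,q)$ with $\Gamma\subseteq X_A$ reduced and $q\in A_1\otimes\spann{\Gamma}$, and $(Z_A,p_A)$ is a limit of such pairs. Since $d\geq3$, the two spans meet in zero. So $d\pi'$ is injective.
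\end{proof}

Together with Lemma~\ref{lem:continuity}, this proves Theorem~\ref{thm:introSmooth}.

\section{Nearest points over the real numbers}\label{sec:real}

Assume~\ref{it:A} or~\ref{it:B}. Let $C_r\subseteq V_\RR$ be the Euclidean closure of the set of tensors of real rank at most $r$, so that $e_r(T)$ is the distance from $T$ to $C_r$.

\subsection{The corner}\label{ssec:corner}

By Theorem~\ref{thm:rigid} and Zariski density, we can choose a real rigid point $(Z,p)\in S_\lambda$ with real support and with $h_j(a_j)\neq0$ for all $j$. We choose the coordinates of \S\ref{ssec:model} over $\RR$ and translate $z$ so that $(Z,p)$ is the origin.

Let $\Omega$ be a small compact box around the origin in the real coordinates $\xi=(z,w)$. Let $\Phi\colon\Omega\to V_\RR$ be the map~\eqref{eq:residue}. We may assume that $\|\Phi(\xi)-p\|\geq c_0|\xi|$ for some $c_0>0$, and that the numerators in~\eqref{eq:terms} are bounded away from zero on $\Omega$.

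Let $K\subseteq\Omega$ be the closed set where every $f_j$ has only real roots, and put $\tau=\sum_{\lambda_j\geq2}\tau_j$. By~\eqref{eq:centred}, the number $2\tau_j$ is the sum of $(\theta-a_j)^2$ over the roots $\theta$ of $f_j$. On $K$ we therefore have $|\theta-a_j|\leq\sqrt{2\tau}$ and $b_{j,i}=O(\tau^{i/2})$. In particular, for some constant $C_1$,
\begin{equation}\label{eq:corner}
    \tau\geq0\quad\text{and}\quad|w|\leq C_1\tau\quad\text{on }K.
\end{equation}

\begin{lemma}\label{lem:real}
There is an open ball $O$ centred at $p$ with the following property. If $t_1,\ldots,t_r$ are real tensors of rank at most one whose sum lies in $O$, then they are the terms~\eqref{eq:terms} of a point of $K$ with simple roots. Moreover,
\[
    C_r\cap O\subseteq\Phi(K)\subseteq C_r.
\]
\end{lemma}

\begin{proof}
Each nonzero $t_i$ determines a real point of $X$. Extend the set of these points to a set $\Gamma$ of exactly $r$ real points, and let $q=\sum t_i$. For small $O$, Lemma~\ref{lem:continuity} shows that the real point $(\Gamma,q)$ lies in $\Omega$, hence in $K$. The expansion of $q$ along the linearly independent points of $\Gamma$ is unique, and its $r$ terms~\eqref{eq:terms} are nonzero. So these terms are the $t_i$.

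The first inclusion follows because $\Phi(K)$ is compact. The second holds because a polynomial with real roots is a limit of polynomials with simple real roots.
\end{proof}

\subsection{An open set that projects to the corner}

For $T\in V_\RR$, put $F_T(\xi)=\frac12\|\Phi(\xi)-T\|^2$.

\begin{proposition}\label{prop:projection}
There are a nonempty bounded open set $\cU\subseteq V_\RR$, a compact box $\Omega'\subseteq\Omega$ around the origin, and constants $\eta,\delta_0>0$ such that the following hold for every $T\in\cU$.
\begin{enumerate}
    \item\label{it:localise} We have $e_r(T)\geq\delta_0$. Every $q\in C_r$ with $\|q-T\|\leq e_r(T)+\delta_0$ lies in $O$, and every $\xi\in K$ with $\Phi(\xi)=q$ lies in $\frac12\Omega'$.
    \item\label{it:sharp} For $(z,w)\in K\cap\Omega'$ we have $\frac12\eta\tau\leq F_T(z,w)-F_T(z,0)\leq2\eta\tau$.
    \item\label{it:unique} The function $F_T$ has a unique minimiser on $K$. It has the form $(z_T,0)$, and the minimum equals $\frac12e_r(T)^2$.
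\end{enumerate}
\end{proposition}

\begin{proof}
The function $\tau$ is linear in $\xi$, and $d\Phi_0$ is injective. So there is a nonzero $\nu\in V_\RR$ with $\langle\nu,d\Phi_0(\xi)\rangle=\tau(\xi)$ for all $\xi$. Put $T_0=p-\eta\nu$, where $\eta>0$. For $\xi\in K$ we have
\[
    2F_{T_0}(\xi)-2F_{T_0}(0)=\|\Phi(\xi)-p\|^2+2\eta\langle\nu,\Phi(\xi)-p\rangle\geq(c_0^2-\eta C_2)|\xi|^2+2\eta\tau,
\]
with $C_2$ independent of $\eta$. The Hessian of $F_{T_0}$ at the origin is the Gram matrix of $d\Phi_0$ plus a term of size $O(\eta)$. Fix $\eta$ so small that this Hessian is positive definite, that $\eta C_2<c_0^2$, and that $2\eta\|\nu\|$ is less than the radius of $O$. By Lemma~\ref{lem:real} and~\eqref{eq:corner}, the tensor $p$ is then the unique nearest point to $T_0$ in $C_r$.

The differential of $F_{T_0}$ at the origin is $\eta\tau$. Hence we can choose $\Omega'$ and a neighbourhood of $T_0$ such that, for $T$ in this neighbourhood, $F_T$ is strictly convex on $\Omega'$ and
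\[
    |F_T(z,w)-F_T(z,0)-\eta\tau|\leq\frac{\eta}{2C_1}|w|\quad\text{on }\Omega'.
\]
Together with~\eqref{eq:corner}, this gives~\ref{it:sharp}.

If $\|T-T_0\|<\delta_0$ and $q$ is as in~\ref{it:localise}, then $\|q-T_0\|\leq e_r(T_0)+3\delta_0$. By compactness and the uniqueness of the nearest point to $T_0$, all such $q$ are as close to $p$ as we wish once $\delta_0$ is small. Since $\|\Phi(\xi)-p\|\geq c_0|\xi|$ and $e_r(T_0)=\eta\|\nu\|>0$, we obtain~\ref{it:localise} for a small ball $\cU$ around $T_0$.

By~\ref{it:localise} and Lemma~\ref{lem:real}, the minimum of $F_T$ on $K$ is $\frac12e_r(T)^2$, and it is attained only in $\frac12\Omega'$. By~\ref{it:sharp} and~\eqref{eq:corner}, every minimiser has $w=0$. The set $\Omega'\cap\{w=0\}$ is convex and contained in $K$, so strict convexity gives uniqueness.
\end{proof}

\subsection{Proofs of the main theorems}

We keep the set $\cU$ from Proposition~\ref{prop:projection} and fix $T\in\cU$. By Proposition~\ref{prop:projection}\ref{it:localise} and Lemma~\ref{lem:real}, every tuple with error at most $e_r(T)+\delta_0$ consists of the terms~\eqref{eq:terms} of a point $(z,w)\in K\cap\Omega'$. We order the tuple so that the terms $t_i$ with $i\in I_j$ correspond to the roots $\theta_i$ of $f_j$.

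\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Along a minimising sequence we have $(z,w)\to(z_T,0)$, by compactness and Proposition~\ref{prop:projection}\ref{it:unique}. Let $\bar a_j,\bar g_j,\bar h_j$ be the limits of $a_j,g_j,h_j$. The sum over $I_j$ is the $j$-th summand of~\eqref{eq:residue}, which is a continuous function of $(z,w)$. This gives property~\ref{it:sum} of Definition~\ref{def:pattern}. For $i\in I_j$ we have $\theta_i\to\bar a_j$, so the numerator of $t_i$ tends to
\[
    u_j=\bar h_j(\bar a_j)\otimes x_j(\bar a_j,\bar g_j(\bar a_j))\neq0.
\]
These tensors lie over distinct points of $X$. This gives~\ref{it:direction}.

To prove~\ref{it:minimal}, suppose that $\sum_{i\in I}t_i$ is bounded along a subsequence, where some $I_j$ contains both an index $i'\in I$ and an index $i''\notin I$. Write this partial sum in the form~\eqref{eq:residue}, with the same $f$ and $g$, and let $\widetilde h_j$ be its $j$-th numerator polynomial. Then
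\[
    \widetilde h_j(\theta_{i'})=h_j(\theta_{i'}),\qquad \widetilde h_j(\theta_{i''})=0.
\]
The linear maps $(h_1,\ldots,h_\ell)\mapsto q$ in~\eqref{eq:residue} converge to an injective map, because the limit scheme lies in $\cH^\circ$. Hence the polynomials $\widetilde h_j$ are bounded, and we may assume that they converge. The value of their limit at $\bar a_j$ is then equal both to $\bar h_j(\bar a_j)\neq0$ and to $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
All implied constants below are independent of $T\in\cU$ and of $\delta$. Suppose that a tuple has error at most $e_r(T)+\delta$. By Proposition~\ref{prop:projection},
\[
    \tfrac12\eta\tau\leq F_T(z,w)-F_T(z,0)\leq F_T(z,w)-\tfrac12e_r(T)^2=O(\delta).
\]
Any two roots of $f_j$ differ by at most $2\sqrt{2\tau}$, so $|f_j'(\theta_i)|=O(\delta^{(\lambda_j-1)/2})$. The numerators in~\eqref{eq:terms} are bounded away from zero, and~\ref{it:lower} follows.

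For~\ref{it:upper}, take $z=z_T$ and let the roots of $f_j$ be
\[
    a_j+\varepsilon\left(i-\tfrac{\lambda_j+1}{2}\right),\qquad i=1,\ldots,\lambda_j.
\]
Then $\tau=O(\varepsilon^2)$ and $|f_j'|\geq\varepsilon^{\lambda_j-1}$ at each root. By Proposition~\ref{prop:projection}\ref{it:sharp} and the bound $e_r(T)\geq\delta_0$, the error is $e_r(T)+O(\varepsilon^2)$. It remains to let $\varepsilon$ be a small constant multiple of $\sqrt\delta$.
\end{proof}

De Silva and Lim~\cite{dSL} showed by examples that the rank can jump by an arbitrary amount in a limit. The proof above shows that such jumps also occur with positive probability.

\begin{corollary}
Let $d=3$ and $3\leq r\leq\min(n_1,n_2,n_3)$. There is a nonempty open set of real tensors whose unique nearest point in $C_r$ has rank at least $2r-1$.
\end{corollary}

\begin{proof}
Take $\lambda=(r)$ and $\cA=\CC[t]/(t^r)$. By~\eqref{eq:residue}, every tensor in $\pi(S_\lambda)$ has the form
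\[
    (v_1,v_2,v_3)\mapsto\epsilon\big(\alpha_1(v_1)\alpha_2(v_2)\alpha_3(v_3)\big),
\]
where the $\alpha_i\colon V_i^\vee\to\cA$ are linear and $\epsilon$ extracts the coefficient of $t^{r-1}$. For general $p$ the three maps are surjective, so all flattenings of $p$ have rank $r$. After shrinking $\cU$, the same holds for the flattenings of the nearest point $\Phi(z_T,0)$, so its maps $\alpha_i$ are surjective as well. It therefore restricts to the multiplication tensor of $\cA$. By the theorem of Alder and Strassen~\cite{AS}, the multiplication in a local algebra of dimension $r$ has rank at least $2r-1$.
\end{proof}

\end{document}
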